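# The Optimal Sample Size for Every Alternative in High-Dimensional Global Testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tests of high-dimensional means, covariances and higher-order features are usually invariant under relabelling of the $p$ variables. We determine the sample size that the best such test needs against each individual alternative. One explicit formula covers Gaussian arrays of every order, Gaussian covariance matrices in a Frobenius neighbourhood of the identity, and arbitrary bounded departures from an exchangeable null. The formula is correct up to constants whenever ignorance of the labels inflates the sample size by a factor of at most $p^{1-\epsilon}$, and up to a factor $\log p$ in all cases. It is attained by pinning a set of variables, computing a linear statistic or a power-sum U-statistic, and scanning over the pinned sets. As an application, we show that no covariance test adapts to all alternatives: the smallest possible worst-case loss in sample size has exact order $(p/\log^2p)^{1/3}$.

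## 1. Introduction

**Motivation.** A global test asks whether any of a large collection of features $e_l$ of a $p$-dimensional distribution departs from zero. Sum-of-squares statistics suit dense departures, and maximum statistics suit sparse ones. He, Xu, Wu and Pan [11] connected the two through U-statistics $\mathcal U(a)$ that estimate $\sum_l e_l^a$. They proved that these statistics are asymptotically independent, showed that the best order $a$ depends on the alternative, and combined several orders into an adaptive test.

That analysis compares statistics within one family, and it leaves two questions open. How many observations does the best of all tests need against a given alternative? Can one test come close to this number for all alternatives at once?

Both questions need a benchmark. A test told exactly where the signal lies is too strong a competitor, because finding the signal is the difficulty. We use a test that knows the alternative completely, except for the labels of the variables.

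**A Benchmark for Each Alternative.** Let the symmetric group $\mathfrak S_p$ act orthogonally on a finite-dimensional real inner product space $\mathcal H$. Let $\Theta\subset\mathcal H$ be an invariant set containing $0$. We observe $n$ i.i.d. copies of $\mathbf x\sim P_\theta$ and test $H_0:\theta=0$.

For $\theta\ne0$, define $n^*(\theta)$ as the least $n$ for which some test has level $1/4$ and power at least $3/4$ at every relabelled alternative $\pi\theta$, $\pi\in\mathfrak S_p$. In the three examples below, no test that treats the variables symmetrically can detect $\theta$ with fewer observations.

**Example 1** (Means and arrays). Let $\mathbf x\sim\mathcal N(\theta,I_{\mathcal H})$ with $\|\theta\|\le1$. The space $\mathcal H$ may consist of vectors, matrices or arrays of any order, with $\mathfrak S_p$ permuting the indices. The bound on $\|\theta\|$ only fixes the unit of sample size.

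**Example 2** (Covariances). Let $\mathcal H$ be the symmetric $p\times p$ matrices with zero diagonal, under the Frobenius norm. Let $\mathbf x\sim\mathcal N(0,I_p+\theta)$ with $\|\theta\|\le1/2$.

**Example 3** (Dependence of any order). Let $Q$ be an exchangeable law on $\mathcal X^p$, such as a law with i.i.d. coordinates. Let $P$ be any law with $dP/dQ\le K$. Put $\theta=dP/dQ-1$. Let $\Theta$ consist of $0$ and the relabellings of $\theta$, and let $\mathcal H$ be their span in $L^2(Q)$.

**Related Literature.** Detection thresholds are known for many particular patterns. These include sparse vectors [7, 12], dense covariance perturbations [3], sparse spikes [1], sparse matrices [4], submatrices [2, 14] and several graph patterns [6]. Knight and Chhor [14] found that unbalanced submatrices require a scan of truncated chi-square statistics, which anticipates the form of our test. Han and Niles-Weed [10] bound divergences for permuted product distributions.

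Two general results are closest to ours. Elimelech and Huleihel [8] express the threshold for an arbitrary unweighted subgraph, planted in a dense random graph, through its size, maximum degree and maximum density. Zheng and Wang [17] prove that the optimized second moment determines every Gaussian mean detection threshold up to constants, and they evaluate it for unions of blocks. For a relabelled signal their criterion is the exponential moment of $\langle\theta,\pi\theta\rangle$ over all $p!$ permutations. The problem solved here is to evaluate that moment for arbitrary $\theta$, and to find the statistics responsible for it.

**Our Contributions.** Theorem 2.1 gives a formula for $n^*(\theta)$. It assumes no sparsity, sign or shape restriction on $\theta$, and its constants do not depend on the order of the interactions involved. The theorem shows that, after some variables are pinned, the others matter only through their one-variable effects. These effects enter through the power sums used in [11].

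Theorem 3.1 finds the exact order of the price of adaptation in covariance testing.

The lower bound uses two ideas from combinatorics. One is the passage to a spread subfamily by maximal restriction, as in [9, 15]. The other is the spectral estimate of Keevash and Lifshitz [13] for spread sets of permutations, which is the one deep result that we cite.

Section 2 states the general theorem. Section 3 treats covariance testing, Section 4 treats the other examples, and Section 5 discusses limitations. Appendix A contains the proofs, and Appendix B the lemmas they use.

## 2. The Optimal Sample Size

Throughout, $p\ge16$ and $[p]=\{1,\dots,p\}$. The letters $c,C$ denote positive constants that depend only on the constant $K\ge1$ below, and $\asymp$ denotes equality up to such constants.

**Condition 2.1** (Unbiased features). There is a statistic $\mathbf z=\mathbf z(\mathbf x)\in\mathcal H$ such that, for all $\theta\in\Theta$ and $u\in\mathcal H$,
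$$
\mathrm E_\theta\mathbf z=\theta,\qquad \mathrm{var}_\theta\langle\mathbf z,u\rangle\le K\|u\|^2,\qquad\|\theta\|^2\le K .
$$

**Condition 2.2** (Second moment). Let $\theta,\theta'$ be independent draws from any finitely supported prior on $\Theta$. Then, for every $n$,
$$
1+\chi^2\big(\mathrm E P_\theta^{\otimes n}\,\big\|\,P_0^{\otimes n}\big)\le \mathrm E\exp\{Kn|\langle\theta,\theta'\rangle|\}.
$$

**Proposition 2.1.** *Examples 1, 2 and 3 satisfy both conditions, with constants $1$, $5$ and $K$ respectively.*

We now define the formula. For $S\subset[p]$, let $G_S$ be the group of even permutations that fix every element of $S$. We say that the variables in $S$ are *pinned*. With $\tau$ uniform on $G_S$, put
$$
\alpha_S=\mathrm E\langle\theta,\tau\theta\rangle .
$$
This is the squared norm of the signal left after the unpinned variables are shuffled.

For $|S|\le p/2$, write $N=p-|S|$. For $j,l\notin S$, put
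$$
g_S(j,l)=\frac{N-1}{N}\Big[\mathrm E\{\langle\theta,\tau\theta\rangle\mid\tau(j)=l\}-\alpha_S\Big].
$$
This is the Gram matrix of the one-variable effects of the unpinned variables; see Lemma B.1.

For a trial sample size $0<s\le p/\|\theta\|^2$, define
$$
L(s)=1+\frac1{24}\log\frac{p}{s\|\theta\|^2},\qquad \Lambda=\{j\notin S:\ s\,g_S(j,j)\le2L(s)\},
$$
$$
\mathcal D_s(S)=s\,\alpha_S+\frac1N\sum_{j,l\in\Lambda}\big[\cosh\{s\,g_S(j,l)\}-1\big].\tag{2.1}
$$
Call $s$ *admissible* if $s=p/\|\theta\|^2$, or if
$$
\mathcal D_s(S)\ge1+|S|\,L(s)\quad\text{for some }S\text{ with }|S|\le p/2.\tag{2.2}
$$
The left side of (2.2) measures the evidence available once $S$ is located. The right side is the cost of searching for $S$. Let $\nu(\theta)$ be the infimum of the admissible $s$.

**Theorem 2.1.** *Under Conditions 2.1 and 2.2, every nonzero $\theta\in\Theta$ satisfies, with $\nu=\nu(\theta)$,*
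$$
c\,\nu\ \le\ n^*(\theta)\ \le\ C\,\nu\,\frac{\log p}{L(\nu)}.\tag{2.3}
$$
*In particular, $c\nu\le n^*(\theta)\le C\nu\log p$ always holds. If $n^*(\theta)\|\theta\|^2\le p^{1-\epsilon}$ for some $\epsilon\in(0,1)$, then*
$$
c\,\nu\le n^*(\theta)\le C\epsilon^{-1}\nu .
$$
*The upper bound is attained by a Bonferroni scan, over placements of a pinned set, of tests based on a decoupled U-statistic. Its order is either $1$ or an even number at most $5L(\nu)$.*

With known labels, the required sample size is of order $\|\theta\|^{-2}$. Hence $n^*(\theta)\|\theta\|^2$ is the factor lost by not knowing the labels. It is always $O(p\log p)$, and it is $O(k\log p)$ when $\theta$ involves only $k$ variables; see (B.2). The constant-factor statement therefore covers every alternative on at most $p^{1-\epsilon}$ variables. It also covers alternatives that involve all the variables but lose only a factor $p^{1-\epsilon}$.

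For alternatives on fewer variables, the second term of (2.1) can be dropped.

**Corollary 2.1.** *Suppose that $\theta\ne0$ is unchanged by all permutations of the variables outside some set of size at most $p^{2/5}$. Then, under the same conditions,*
$$
n^*(\theta)\asymp\min_{S\subset[p]}\frac{1+|S|\log p}{\alpha_S}.
$$

**Remark 2.1.** The factor $\log p/L(\nu)$ cannot be removed from (2.3). In Example 1, let $\mathcal H$ have an orthonormal basis indexed by ordered $k$-tuples of distinct variables, with $k\le p/2$, and let $\theta$ be a basis vector. The uniform mixture has $\chi^2\le e^n(2/p)^k$, so $n^*(\theta)\ge ck\log p$. Pinning the tuple gives $\nu\le Ck\log(ep/k)$, and hence $L(\nu)\ge c\log(ep/k)$. The upper bound in (2.3) is thus of the right order for every such $k$.

## 3. Main Example: One-Sample Covariance Testing

### 3.1. Power Analysis

In Example 2, the formula can be read from the entries of $\theta$. For $i\in S$ and $j\notin S$, put
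$$
\bar\theta_i=\frac1N\sum_{l\notin S}\theta_{il},\qquad r_j=\sum_{l\notin S}\theta_{jl},\qquad\bar r=\frac1N\sum_{j\notin S}r_j .
$$

**Proposition 3.1.** *In Example 2, for $|S|\le p/2$,*
$$
\alpha_S=\sum_{i,i'\in S}\theta_{ii'}^2+2N\sum_{i\in S}\bar\theta_i^2+\frac{N}{N-1}\bar r^2,
$$
$$
g_S(j,l)=2\sum_{i\in S}(\theta_{ij}-\bar\theta_i)(\theta_{il}-\bar\theta_i)+\frac{2}{N-2}(r_j-\bar r)(r_l-\bar r).
$$

Together with Theorem 2.1, this gives the threshold for every covariance pattern in Example 2.

The choice $S=\emptyset$ yields the sum of all entries and the power sums of the row sums. A singleton $S$ detects a variable that is weakly correlated with many others. The first term of $\alpha_S$ is a submatrix scan. The first term of $g_S$ detects a group of variables whose correlations with the rest are aligned. The cap $s\le p/\|\theta\|^2$ corresponds to the Frobenius test $\mathcal U(2)$. By the lower bound, no other feature of $\theta$ improves on these by more than a constant.

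### 3.2. Application to Adaptive Testing

The test in Theorem 2.1 uses the pattern of $\theta$. The next theorem gives the cost of not knowing that pattern. Put
$$
\gamma_p=(p/\log^2p)^{1/3}.
$$

**Theorem 3.1.** *In Example 2, the following hold for all sufficiently large $p$.*

*(i) For every $n$, there is a single level-$1/4$ test with power at least $3/4$ at every nonzero $\theta\in\Theta$ such that $n\ge C\gamma_p\,n^*(\theta)$.*

*(ii) For every $n\ge p$, every level-$1/4$ test has power below $3/4$ at some nonzero $\theta\in\Theta$ such that $n\ge c\gamma_p\,n^*(\theta)$.*

The test in (i) is a scan of second-order U-statistics. The alternatives in (ii) are blocks with arbitrary signs on about $(p^2/\log p)^{1/3}$ variables. Part (ii) applies in particular to every combination of the statistics $\mathcal U(a)$. Adaptation over the block profiles studied in [17] costs only a constant, but adaptation over all covariance patterns costs a power of $p$.

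## 4. Other High-Dimensional Examples

**Mean testing.** Take $\mathcal H=\mathbb R^p$ in Example 1, and let $\bar\theta$ be the average of the unpinned coordinates. Then
$$
\alpha_S=\sum_{j\in S}\theta_j^2+N\bar\theta^2,\qquad g_S(j,l)=(\theta_j-\bar\theta)(\theta_l-\bar\theta).
$$
If $S=\emptyset$, $\bar\theta=0$ and $\Lambda=[p]$, then
$$
\mathcal D_n(\emptyset)=\sum_{a=2,4,\dots}\frac{n^a\big(\sum_j\theta_j^a\big)^2}{a!\,p}.
$$
The term of order $a$ is the squared signal-to-noise ratio by which [11] ranks $\mathcal U(a)$. Theorem 2.1 shows that this criterion, applied after pinning, governs every problem in our framework.

**Higher-order dependence.** In Example 3, let $\bar P_S$ be the law obtained from $P$ by shuffling the variables with a uniform element of $G_S$. Then $\alpha_S=\chi^2(\bar P_S\|Q)$.

Suppose, for instance, that $Q$ has i.i.d. coordinates and that $dP/dQ$ depends on at most $p^{2/5}$ of them. Corollary 2.1 gives
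$$
n^*\asymp\min_S\frac{1+|S|\log p}{\chi^2(\bar P_S\|Q)}.
$$
This holds whatever the orders of the interactions in $P$.

## 5. Discussion

The results have four limitations.

First, the null hypothesis is simple, so unknown variances and marginal laws are not covered.

Second, the covariance results require $\|\Sigma-I_p\|_F\le1/2$. This allows $p\gg n$, but it excludes alternatives that one observation would reveal if the labels were known.

Third, when $n^*(\theta)\|\theta\|^2=p^{1-o(1)}$, the bounds in (2.3) may differ by as much as a factor $\log p$. By Remark 2.1, a sharper formula would need information beyond $\nu$.

Fourth, both the formula and the tests involve a search over subsets. We make no claim about their computational cost.

## Appendix A. Proofs

### A.1. Notation

Fix $s$ and $S$ with $|S|\le p/2$. Write $L=L(s)$, $w=s\|\theta\|^2$ and $t_S=1+|S|L$. Lemma B.1 provides vectors $v_j=v_j(\theta)$ with $g_S(j,l)=\langle v_j,v_l\rangle$. Put
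$$
J=[p]\setminus(S\cup\Lambda),\qquad M_a=\sum_{j\in\Lambda}v_j^{\otimes a},\qquad w_1=s\sum_{j\notin S}\|v_j\|^2\le w .
$$
Expanding the hyperbolic cosine gives $\mathcal D_s(S)=s\alpha_S+\sum_{a=2,4,\dots}B_a$, where
$$
B_a=\frac{s^a\|M_a\|^2}{N\,a!}=\frac1{N\,a!}\sum_{j,l\in\Lambda}\{s\,g_S(j,l)\}^a\le\frac{w^a}{a!}.\tag{A.1}
$$
On $\Lambda$ we have $|s\,g_S(j,l)|\le2L$. Since $\cosh x-1\le x^2e^{|x|}/2$,
$$
\sum_aB_a\le\frac{e^{2L}w_1^2}{2N}.\tag{A.2}
$$

By (A.1), $\mathcal D_s(S)\le w+\cosh w-1$. Every admissible $s$ therefore satisfies
$$
w\ge1/2,\qquad s\ge1/(2K),\qquad1\le L\le\log p.\tag{A.3}
$$

We also use the following consequence of Condition 2.2.

**Fact A.** *If a prior satisfies $\mathrm E\exp\{u|\langle\theta,\theta'\rangle|\}\le C$, then for $n\le cu$ every level-$1/4$ test has average power below $3/4$.*

Indeed, Jensen's inequality gives $1+\chi^2\le C^{Kn/u}\le3/2$. The total variation distance is then less than $1/2$.

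### A.2. Proof of the lower bound in Theorem 2.1

Take $s=\nu/8$. Then $w\le p/8$, and $s$ is not admissible. Since $\nu$ is invariant under relabelling,
$$
\mathcal D_s(S)<t_S\quad\text{for all }|S|\le p/2,\text{ for }\theta\text{ and for every relabelling of }\theta.\tag{A.4}
$$
Put $R=e^L$. The definition of $L$ gives $R^2w\le e^2p$.

Let $\mu$ denote uniform measure on permutations. We show that, for a large absolute constant $C_0$,
$$
\mu\{\pi:\ s|\langle\theta,\pi\theta\rangle|>C_0q\}\le4e^{-q}\qquad\text{for all }q\ge1.\tag{A.5}
$$
This bounds $\mathrm E\exp\{s|\langle\theta,\pi\theta\rangle|/(2C_0)\}$ by a constant. Fact A, applied to the uniform prior on relabellings, then gives $n^*(\theta)\ge c\nu$.

If $q\ge w$, the set in (A.5) is empty. Suppose that (A.5) fails for some $q<w$. Then there are a sign $\varepsilon$ and a set $\mathcal A$ of permutations, all of one parity, such that
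$$
\mu(\mathcal A)\ge e^{-q},\qquad\varepsilon s\langle\theta,\pi\theta\rangle>C_0q\quad\text{for all }\pi\in\mathcal A .
$$

*Step 1: pinning.* A *$d$-cylinder* is the set of permutations with prescribed values at $d$ given points. Choose a $d$-cylinder $U$ with $\mu(\mathcal A\mid U)\ge R^d\mu(\mathcal A)$ and with $d$ as large as possible. Let $S$ be its set of $d$ points. Then $R^de^{-q}\le1$, so
$$
|S|L\le q,\qquad t_S\le2q,\qquad|S|\le p/8 .
$$

Pick $\sigma\in\mathcal A\cap U$ and put $\mathcal B=\sigma^{-1}(\mathcal A\cap U)\subset G_S$. Regard $\mathcal B$ as a subset of the symmetric group on the $N$ unpinned points. It has measure at least $e^{-q}$. By the maximality of $d$, it is *$R$-spread*: its density in any $d'$-cylinder is at most $R^{d'}$ times its measure.

With $\theta'=\sigma^{-1}\theta$ and $\tau$ uniform on $\mathcal B$, we have
$$
\varepsilon s\,\mathrm E_{\mathcal B}\langle\theta',\tau\theta\rangle>C_0q.\tag{A.6}
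$$
We bound separately the contributions of the spaces $\mathcal H_0,\mathcal H_1,\mathcal H_2$ of Lemma B.1. Primes denote quantities computed from $\theta'$.

*Step 2: the spaces $\mathcal H_0$ and $\mathcal H_2$.* The group $G_S$ acts trivially on $\mathcal H_0$. By (A.4), this space contributes at most $s(\alpha_S\alpha_S')^{1/2}\le2q$. By Lemma B.3, $\mathcal H_2$ contributes at most $CR^2qw/N\le Cq$.

*Step 3: large one-variable effects.* The space $\mathcal H_1$ contributes $\mathrm E_{\mathcal B}\sum_jx_{j,\tau(j)}$, where $x_{jl}=\varepsilon s\langle v_j,v_l'\rangle$.

Put $h=s\sum_{j\in J}\|v_j\|^2$. Then $2L|J|\le h\le w$, so $|S\cup J|\le p/2$. Lemma B.1(iii) and (A.4) give
$$
h\le s\alpha_{S\cup J}\le t_S+|J|L\le2q+h/2 .
$$
Hence $h\le4q$ and $|J|\le2q$. The same bounds hold for $h'$ and $J'$.

Since $\mathcal B$ is $R$-spread, each event $\{\tau(j)=l\}$ has probability at most $R/N$. Therefore
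$$
\mathrm E_{\mathcal B}\sum_{j\in J}|x_{j,\tau(j)}|\le\frac{Rs}N\sum_{j\in J}\|v_j\|\sum_{l\notin S}\|v_l'\|\le R\sqrt{\frac{|J|\,h\,w}{N}}\le Cq .
$$
The terms with $\tau(j)\in J'$ obey the same bound.

*Step 4: the remaining one-variable effects.* Let $\bar x_{jl}=x_{jl}\mathbf 1\{j\in\Lambda,\,l\in\Lambda'\}$ and $Z=\sum_j\bar x_{j,\tau(j)}$. Use Jensen's inequality, the bound $\mu(\mathcal B)\ge e^{-q}$, and Lemma B.2(b). This gives
$$
\mathrm E_{\mathcal B}Z\le2q+2\log\mathrm E_\mu e^{Z/2}\le2q+\frac1N\sum_{j,l}(e^{\bar x_{jl}}-1).
$$
Now $e^x-1\le x+2(\cosh x-1)$. Because $\sum_jv_j=\sum_lv'_l=0$, the linear terms satisfy
$$
\frac1N\Big|\sum_{j,l}\bar x_{jl}\Big|=\frac sN\Big|\Big\langle\sum_{j\in J}v_j,\sum_{l\in J'}v_l'\Big\rangle\Big|\le\sqrt{hh'}\le4q .
$$
By the Cauchy–Schwarz inequality and (A.4), the other terms satisfy
$$
\frac1N\sum_{j,l}(\cosh\bar x_{jl}-1)=\sum_{a=2,4,\dots}\frac{s^a\langle M_a,M_a'\rangle}{N\,a!}\le\{\mathcal D_s(S)\mathcal D_s'(S)\}^{1/2}\le2q .
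$$

Steps 2–4 bound the left side of (A.6) by an absolute constant times $q$. This contradicts (A.6) when $C_0$ is large, and proves (A.5). ∎

### A.3. Proof of the upper bound in Theorem 2.1

Choose an admissible $s\in[\nu,2\nu]$. Then $L(\nu)/2\le L\le L(\nu)$, so it suffices to prove $n^*(\theta)\le Cs\log p/L$. Since $L\le\log p$,
$$
\frac{1+|T|\log p}{1+|T|L}\le\frac{\log p}{L}\qquad\text{for every }T\subset[p].\tag{A.7}
$$
Fix an absolute constant $c_0\in(0,1)$ with $e^{12}\sqrt{c_0}\le1/800$.

*Case 1: $w\ge c_0p$.* Here $L\le C$. Bound (B.2) with $T=[p]$ gives $n^*(\theta)\le Cp\log p/\|\theta\|^2\le Cs\log p$, as required.

In the remaining cases $w<c_0p$. Hence $\mathcal D_s(S)\ge t_S$ for some $S$ with $|S|\le p/2$, and
$$
we^{12L}=e^{12}\sqrt{wp}\le N/400.\tag{A.8}
$$

*Case 2: $s\alpha_S\ge t_S/2$ or $|J|L\ge t_S$.* In the first situation, take $T=S$. In the second, take $T=S\cup J$; Lemma B.1(iii) then gives $s\alpha_T\ge2L|J|\ge1+|T|L$. In both situations, (B.2) and (A.7) give the result.

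*Case 3: $\sum_aB_a\ge t_S/2$ and $|J|L<t_S$.* Take $T=S\cup J$, so that $1+|T|L\le2t_S$. Choose an even $a\ge2$ that maximizes $2^aB_a$. Since $\sum_{a=2,4,\dots}2^{-a}=1/3$, we have $2^aB_a\ge t_S$.

This order is small in two senses. By (A.1), $1\le(2ew/a)^a$, so $a\le2ew\le2eKs$. Also, if $a\ge4$, then
$$
\frac{B_{a-2}}4\le B_a\le\frac{(2L)^2B_{a-2}}{a(a-1)},
$$
which gives $a\le5L$.

Define the symmetric form
$$
F(y_1,\dots,y_a)=\sum_{l\in\Lambda}\big\langle M_a,\ v_l(y_1)\otimes\dots\otimes v_l(y_a)\big\rangle .
$$
It is invariant under $G_T$, because $G_T$ permutes $\Lambda$. Its value at $(\theta,\dots,\theta)$ is $m=\|M_a\|^2$.

We apply Lemma B.4 with $n_0=\lceil6Ks/a\rceil$ and $\eta=a/(6s)$. Since $a!\ge(a/e)^a$,
$$
m\ge t_SN\,\frac{a!}{(2s)^a}\ge t_SN\eta^a.\tag{A.9}
$$

The map $y\mapsto(v_l(y))_l$ is a contraction, and $F$ is the pullback of a block diagonal tensor under this map. Hence $\|F_0\|^2\le Nm$, and for $1\le i\le a-1$,
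$$
\|F_i\|^2\le m\sum_{l\in\Lambda}\|v_l\|^{2i}\le m\,\frac ws\Big(\frac{2L}s\Big)^{i-1}.
$$
Moreover, $2L/(s\eta)=12L/a$ and $\sum_i\binom{a-1}{i}(12L/a)^i\le e^{12L}$. The quantities in Lemma B.4 therefore satisfy
$$
V_1\le\eta^{a-1}m\,\frac{we^{12L}}s,\qquad V_2\le\eta^{a-1}m\,(N+we^{12L}).
$$
By (A.8) and (A.9),
$$
\frac{V_1}{m^2}\le\frac{6}{400\,a\,t_S}\le\frac1{64},\qquad\frac{V_2}{m^2}\le\frac2{t_S\eta}\le\frac{6s}{t_S}.
$$
Finally, $(a-1)n_0\le6Ks+a\le Cs$. Bound (B.1), together with (A.3) and (A.7), now proves (2.3).

For the last assertion, suppose that $n^*(\theta)\|\theta\|^2\le p^{1-\epsilon}$. The lower bound gives $\nu\|\theta\|^2\le Cp^{1-\epsilon}$. Since also $L(\nu)\ge1$, it follows that $L(\nu)\ge c\epsilon\log p$. ∎

### A.4. Proof of Corollary 2.1

Let $s_0$ be the stated minimum. Bound (B.2) gives $n^*(\theta)\le Cs_0$. Pinning the set in the hypothesis gives $s_0\|\theta\|^2\le1+p^{2/5}\log p$. For bounded $p$, the lower bound follows from (A.3) and Theorem 2.1.

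Let $p$ be large and $s\le s_0/96$. Then $w\le p^{0.45}$ and $L\ge(\log p)/48$, so $s\alpha_S\le t_S/2$. By (A.2),
$$
\sum_aB_a\le e^2w^{23/12}p^{-11/12}<1/2 .
$$
Thus $s$ is not admissible. Hence $\nu\ge s_0/96$, and Theorem 2.1 applies. ∎

### A.5. Proofs of Propositions 2.1 and 3.1

*Proposition 2.1.* In Example 1, take $\mathbf z=\mathbf x$. Here $1+\chi^2=\mathrm Ee^{n\langle\theta,\theta'\rangle}$.

In Example 3, define $\mathbf z$ by $\langle\mathbf z,u\rangle=u(\mathbf x)$. Every $u\in\mathcal H$ has $Q$-mean zero, so $\mathbf z$ is unbiased. The density bound gives the other two requirements of Condition 2.1. Also, $1+\chi^2=\mathrm E(1+\langle\theta,\theta'\rangle)^n$, with a nonnegative base.

In Example 2, let $\mathbf z$ be the off-diagonal part of $\mathbf x\mathbf x^\top$. Then $\mathrm{var}_\theta\langle\mathbf z,u\rangle=2\,\mathrm{tr}\{u(I_p+\theta)\}^2\le5\|u\|^2$.

Let $\ell_\theta$ be the likelihood ratio of one observation. The identity $\mathrm E_\theta e^{\langle y,\mathbf x\rangle-\|y\|^2/2}=e^{y^\top\theta y/2}$ gives its Hermite coefficients. Parseval's identity then yields
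$$
\mathrm E_0\ell_\theta\ell_{\theta'}=\sum_{k\ge0}\binom{2k}k4^{-k}\big\langle\mathrm{Sym}\,\theta^{\otimes k},\mathrm{Sym}\,\theta'^{\otimes k}\big\rangle ,
$$
where $\mathrm{Sym}$ symmetrizes all $2k$ indices.

Without $\mathrm{Sym}$, the series equals $(1-\langle\theta,\theta'\rangle)^{-1/2}$. Since $\mathrm{Sym}$ is an orthogonal projection, this second kernel minus the first is positive semidefinite. By the Schur product theorem, the same holds for their $n$th powers. As $|\langle\theta,\theta'\rangle|\le1/4$, we obtain
$$
1+\chi^2\le\mathrm E(1-\langle\theta,\theta'\rangle)^{-n/2}\le\mathrm Ee^{n|\langle\theta,\theta'\rangle|}.\qquad∎
$$

*Proposition 3.1.* Averaging over $G_S$ keeps the $S\times S$ block. It replaces the unpinned entries of row $i\in S$ by $\bar\theta_i$. It replaces the off-diagonal entries of the unpinned block by $\bar r/(N-1)$. This gives $\alpha_S$.

The centred rows $(\theta_{ij}-\bar\theta_i)_{j\notin S}$ lie in copies of the standard representation, and each occurs twice in the matrix. The centred unpinned block is the sum of two orthogonal parts. The first has entries $u_j+u_l$ for $j\ne l$, where $u_j=(r_j-\bar r)/(N-2)$. It is standard, with squared norm $2(N-2)\sum_ju_j^2$. The second has zero row sums and lies in the irreducible representation $(N-2,2)$. Lemma B.1(ii) now gives $g_S$. ∎

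### A.6. Proof of Theorem 3.1

Write $\gamma=\gamma_p$.

*Part (i).* Let $V\subset\mathcal H$ be a subspace of dimension at most $D$, with orthogonal projection $P_V$. Apply Lemma B.4 to $F(y,y')=\langle P_Vy,P_Vy'\rangle$, with $n_0=n_1=\lfloor n/2\rfloor$ and $\eta=K/n_0$. Here $m=\|P_V\theta\|^2$, $V_1=\eta m$ and $V_2\le\eta D+m$. We obtain a test of level $e^{-t}$ with power at least $3/4$ whenever
$$
n\|P_V\theta\|^2\ge C(\sqrt{Dt}+t).\tag{A.10}
$$

Use this test for $V=\mathcal H$, with $D=p^2$ and $t=4$. Use it also, for every $S$ with $|S|\le p/2$, for the spaces $\mathcal H_0$ and $\mathcal H_1$, with $t=4+2|S|\log p$. By the proof of Proposition 3.1, we may take $D=(|S|+1)^2$ and $D=p(|S|+1)$ respectively. Reject if any of these tests rejects. The total level is less than $1/4$.

Take an admissible $s\le2\nu$. By Theorem 2.1, the hypothesis gives $n\ge C\gamma s$ with $C$ as large as we wish. If $w\ge p/\gamma$, then (A.10) holds for $V=\mathcal H$.

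Otherwise, $L\asymp\log p$ and $\mathcal D_s(S)\ge t_S$ for some $S$. In this case $t\asymp t_S$, and there are two possibilities.

Suppose first that $s\alpha_S\ge t_S/2$. Then $|S|L\le2w$, so $|S|\le C\gamma^2\log p$. For $V=\mathcal H_0$, this gives $\sqrt{Dt}+t\le C\gamma t_S\le C\gamma s\alpha_S$. Hence (A.10) holds.

Suppose instead that $\sum_aB_a\ge t_S/2$. By (A.2), $w_1^2\ge e^{-2L}Nt_S$. Since $w_1\le p/\gamma$, this implies $|S|+1\le t_S\le2e^{2L}p/\gamma^2$. By (A.3), $e^{2L}\le Cp^{1/12}$, and in particular $t\le Cp$. For $V=\mathcal H_1$,
$$
\frac{\sqrt{Dt}+t}{w_1}\le Ce^L\sqrt{|S|+1}\le\frac{Ce^{2L}\sqrt p}\gamma\le Cp^{1/4}(\log p)^{2/3}\le C\gamma .
$$
Since $w_1=s\|P_V\theta\|^2$, (A.10) holds again.

*Part (ii).* Put $k=\lfloor(p^2/\log p)^{1/3}\rfloor$ and $\lambda=k^2/p$. Draw a uniform $k$-set $T$. Give the pairs inside $T$ independent uniform values $\pm\rho$, and set all other entries of $\theta$ to zero.

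For two independent draws, let $O=|T\cap T'|$. Given $O$, the inner product $\langle\theta,\theta'\rangle$ is $2\rho^2$ times a sum of $\binom O2$ independent signs. Put $\beta=c_1/\lambda^2$ and $u=\sqrt\beta/\rho^2$. Then
$$
\mathrm Ee^{u|\langle\theta,\theta'\rangle|}\le2\,\mathrm Ee^{\beta O^2},\qquad\mathrm P(O\ge j)\le(e\lambda/j)^j .
$$

On the event $\{O\le e^2\lambda\}$, the exponent $\beta O^2$ is bounded. For $e^2\lambda<j\le k$, the function $j/\log\{j/(e\lambda)\}$ is increasing. For a small absolute constant $c_1$, it follows that
$$
\frac{\beta j}{\log\{j/(e\lambda)\}}\le\frac{c_1p^2/k^3}{\log\{p/(ek)\}}\le\frac12 .
$$
Thus $e^{\beta j^2}\mathrm P(O=j)\le e^{-j/2}$ in this range, and $\mathrm Ee^{\beta O^2}\le C$.

Choose $\rho$ so that $n=c_2u$, with $c_2$ small. Then $\|\theta\|^2\asymp p/n$, and $\|\theta\|\le1/2$ because $n\ge p$. By Fact A, every level-$1/4$ test has power below $3/4$ at some $\theta$ in the support of the prior. For this $\theta$, pinning $T$ in (B.2) gives
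$$
n^*(\theta)\le\frac{Ck\log p}{\|\theta\|^2}\le\frac{Cn}\gamma .\qquad∎
$$

## Appendix B. Assisted Lemmas

We use standard facts about representations of symmetric groups [16]. The irreducible representations $\rho_\lambda$ of $\mathfrak S_N$ are real and are indexed by partitions $\lambda$ of $N$. The conjugate partition $\lambda'$ corresponds to multiplication by the sign character.

The *level* of $\lambda$ is $\min(N-\lambda_1,N-\lambda_1')$. Level $0$ consists of the trivial and sign representations. Level $1$ consists of the standard representation and its product with the sign.

**Lemma B.1.** *Let $|S|\le p/2$. Under the permutations of the unpinned variables, write $\mathcal H=\mathcal H_0\oplus\mathcal H_1\oplus\mathcal H_2$ for the parts of level $0$, level $1$ and level at least $2$. There are an inner product space $\mathcal W$ and linear maps $v_j:\mathcal H\to\mathcal W$, $j\notin S$, such that*
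$$
\sum_jv_j(y)=0,\qquad\sum_j\|v_j(y)\|^2=\|P_{\mathcal H_1}y\|^2,\qquad v_{\tau(j)}(\tau y)=v_j(y)\quad(\tau\in G_S).
$$
*Moreover, with $v_j=v_j(\theta)$:*

*(i) $\alpha_S=\|P_{\mathcal H_0}\theta\|^2$;*

*(ii) $g_S(j,l)=\langle v_j,v_l\rangle$;*

*(iii) $\alpha_{S\cup J}\ge\sum_{j\in J}\|v_j\|^2$ for every $J\subset[p]\setminus S$.*

*Proof.* The sign character is trivial on $G_S$. Hence $G_S$ acts on $\mathcal H_1$ as a sum of standard representations, that is, as on $\{(y_j)\in\mathcal W^N:\sum_jy_j=0\}$. Let $v_j$ be the coordinate maps, extended by zero on $\mathcal H_0\oplus\mathcal H_2$.

For any $T$, the average $\Pi_T$ of the elements of $G_T$ is the orthogonal projection onto the $G_T$-fixed vectors. Thus $\alpha_T=\|\Pi_T\theta\|^2$. The $G_S$-fixed vectors form $\mathcal H_0$, which gives (i). For $j\in J$ we have $v_j(\Pi_{S\cup J}\theta)=v_j$, which gives (iii).

By the branching rule, $\mathcal H_2$ contains no nonzero $G_{S\cup\{j\}}$-fixed vector. It therefore contributes nothing to the conditional mean given $\tau(j)=l$. The space $\mathcal H_0$ contributes $\alpha_S$. The space $\mathcal H_1$ contributes the conditional mean of $\sum_i\langle v_{\tau(i)},v_i\rangle$. Since $G_S$ is 2-transitive on the unpinned variables and $\sum_iv_i=0$, this mean is $\{1+(N-1)^{-1}\}\langle v_j,v_l\rangle$. This gives (ii). ∎

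**Lemma B.2** (Cited results). *Let $\mu$ be the uniform measure on $\mathfrak S_N$.*

*(a) (Keevash and Lifshitz [13, Theorem 1.9], with their $r^2$ written as $R$.) Let $R>1$ and $\mathcal B\subset\mathfrak S_N$. Suppose that $\mu(\mathcal B\mid U)\le R^{d'}\mu(\mathcal B)$ for every $d'$ and every $d'$-cylinder $U$. Put $q'=\log\{1/\mu(\mathcal B)\}$. If $\lambda_1=N-d$ and $1\le d\le\min(q'/8,\,10^{-5}N)$, then, for an absolute constant $C$,*
$$
\|\mathrm E_{\mathcal B}\rho_\lambda(\tau)\|_{\mathrm{op}}\le(CR^2q'/N)^{d/2}.
$$

*(b) (Carlen, Lieb and Loss [5].) For every nonnegative $N\times N$ matrix $(f_{jl})$,*
$$
\mathrm E_\mu\prod_jf_{j,\tau(j)}\le\prod_j\Big(\frac1N\sum_lf_{jl}^2\Big)^{1/2}.
$$

**Lemma B.3.** *Let $\mathcal B\subset\mathfrak S_N$ consist of even permutations. Suppose that it is $R$-spread with $R\ge e$, and that $\mu(\mathcal B)\ge e^{-q}$ with $q\ge1$. For every $\lambda$ of level at least $2$,*
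$$
\|\mathrm E_{\mathcal B}\rho_\lambda(\tau)\|_{\mathrm{op}}\le CR^2q/N ,
$$
*where $C$ is absolute.*

*Proof.* We may assume that $R^2q/N$ is below a small absolute constant, since otherwise the bound is trivial. As $\mathcal B$ consists of even permutations, we may also assume $\lambda_1\ge\lambda_1'$. The level is then $d=N-\lambda_1$. If $d\le q'/8$, Lemma B.2(a) gives the result.

Otherwise $d\ge d_0:=\max(2,\lceil q'/8\rceil)$, where $d_0\le2q\le N/8$. We claim that
$$
\dim\rho_\lambda\ge\{N/(8d_0)\}^{d_0}.
$$

Suppose that $\lambda_1\ge N/8$. Take a subdiagram consisting of the first row and $d_0$ lower boxes. Put $1,\dots,d_0$ at the start of the first row. Assign any $d_0$ of the remaining $\lambda_1$ numbers to the lower boxes, in a fixed standard order, and complete the first row increasingly. This gives $\binom{\lambda_1}{d_0}$ standard tableaux. Each extends to $\lambda$, which proves the claim.

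If $\lambda_1<N/8$, all hook lengths are below $N/4$. The hook formula then gives $\dim\rho_\lambda\ge(4/e)^N\ge e^{N/(8e)}\ge\{N/(8d_0)\}^{d_0}$.

Plancherel's identity, applied to $\mathbf 1_{\mathcal B}/\mu(\mathcal B)$, now yields
$$
\|\mathrm E_{\mathcal B}\rho_\lambda(\tau)\|_{\mathrm{op}}^2\le\frac{e^{q'}}{\dim\rho_\lambda}\le\Big(\frac{8e^8d_0}N\Big)^{d_0}\le\Big(\frac{16e^8q}N\Big)^2 .\qquad∎
$$

**Lemma B.4.** *Assume Condition 2.1. Let $F$ be a symmetric $a$-linear form on $\mathcal H$. Let $n_0,n_1$ be positive integers, and let $t\ge1$ and $\eta\ge K/n_0$.*

*For $\theta\in\Theta$, put $m=F(\theta,\dots,\theta)$. Let $F_i$ be the tensor obtained by inserting $\theta$ in $i$ arguments of $F$. Using Hilbert–Schmidt norms, put*
$$
V_1=\sum_{i=0}^{a-2}\binom{a-1}i\eta^{a-1-i}\|F_{i+1}\|^2,\qquad V_2=\sum_{i=0}^{a-1}\binom{a-1}i\eta^{a-1-i}\|F_i\|^2 .
$$

*There is a level-$e^{-t}$ test that depends only on $(F,n_0,n_1,t)$ and uses $(a-1)n_0+n_1$ observations. It has power at least $3/4$ at every $\theta$ for which*
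$$
m>0,\qquad64V_1\le m^2,\qquad n_1m^2\ge CtV_2 .
$$

*Consequently, if $F$ is invariant under $G_T$, $m>0$ and $64V_1\le m^2$, then*
$$
n^*(\theta)\le(a-1)n_0+C(1+|T|\log p)V_2/m^2+1.\tag{B.1}
$$
*In particular, for every $T\subset[p]$,*
$$
n^*(\theta)\le C(1+|T|\log p)/\alpha_T.\tag{B.2}
$$

*Proof.* Let $\hat\theta_1,\dots,\hat\theta_{a-1}$ be averages of $\mathbf z$ over disjoint groups of $n_0$ observations. Define $\psi\in\mathcal H$ by $\langle\psi,y\rangle=F(\hat\theta_1,\dots,\hat\theta_{a-1},y)$.

Write $\hat\theta_r=\theta+\xi_r$. The $\xi_r$ are independent and centred, with covariance at most $\eta I$. Expanding by multilinearity produces uncorrelated terms, so
$$
\mathrm E\langle\theta,\psi\rangle=m,\qquad\mathrm{var}\langle\theta,\psi\rangle\le V_1,\qquad\mathrm E\|\psi\|^2\le V_2 .
$$
Under the hypotheses, the inequalities of Chebyshev and Markov show that, with probability at least $7/8$,
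$$
\langle\theta,\psi\rangle\ge m/2\quad\text{and}\quad\|\psi\|^2\le16V_2 .
$$
Put $\delta=600Kt/n_1$. If the constant $C$ is large, then on this event $\langle\theta,\psi\rangle\ge\sqrt\delta\,\|\psi\|>0$. In particular, $\delta\le\|\theta\|^2\le K$.

The test accepts if $\psi=0$ or $\delta>K$. Otherwise it uses a median-of-means rule on the last $n_1$ observations. It forms $\lceil8t\rceil$ blocks of size $\lceil64K/\delta\rceil$, which needs at most $585Kt/\delta\le n_1$ observations. It rejects if more than half of the block averages of $\langle\mathbf z,\psi\rangle/\|\psi\|$ exceed $\sqrt\delta/2$.

Given $\psi$, each block average deviates from its mean by $\sqrt\delta/2$ or more with probability at most $1/16$. By Hoeffding's inequality, at least half of them do so with probability at most $e^{-3t}$. This proves the level. It also shows that the type II error is at most $1/8+e^{-3}<1/4$.

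For (B.1), apply this test to each relabelled form $F(\pi^{-1}\cdot,\dots,\pi^{-1}\cdot)$, with $t=\log(8p^{|T|})$, and reject if any of them rejects. There are at most $[\mathfrak S_p:G_T]\le2p^{|T|}$ distinct forms, so the level is at most $1/4$. At $\pi\theta$, the form relabelled by $\pi$ has the same $m$, $V_1$ and $V_2$ as $F$ has at $\theta$. This gives the power.

For (B.2), take $a=1$ and $F(y)=\langle\Pi_T\theta,y\rangle$. Then $V_1=0$ and $m=V_2=\alpha_T\le K$. ∎
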